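\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Exact form factors and convergent two-point functions\\
for the scaling $Z_{N}$-Ising quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The form factors of the order parameters, disorder parameters and para-fermi
fields of the scaling $Z_{N}$-Ising model are written as minors of one
B\'ezout matrix, for every $N\geq3$ and all types of particles. This formula
gives a bound which is uniform in the number of particles. It follows that the
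form factor series of the two-point functions converge at every distance, the
$\ell$-particle term being at most
$\exp\left(-(1+o(1))\,\pi^{2}\ell^{2}/(2N\log\ell)\right)$. The sums grow at most like a
power at short distances, so the two-point Wightman functions are tempered
distributions.\\[8pt]
PACS: 11.10.-z; 11.10.Kk; 11.55.Ds\newline
Keywords: Integrable quantum field theory, Form factors, Correlation functions
\end{abstract}

The bootstrap program starts from an S-matrix, derives the form factors, and
obtains correlation functions as sums over intermediate states. This letter
justifies the last step for two-point functions of the scaling $Z_{N}$-Ising
model. The model describes lattice spins with values in the $N$-th roots of
unity near a self-dual critical point. It may also be viewed as the thermal
perturbation \cite{Za,Fa} of the conformal para-fermi theory \cite{FZ}. The case
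$N=2$ is the Ising model \cite{BKW} and $N=3$ is the three-state Potts model.
We assume $N\geq3$ and write
\begin{gather*}
\eta=\pi/N,\qquad\omega=e^{2i\eta},\qquad[k]=\sin k\eta,\qquad[k]!=[1]\cdots[k],\\
\sh(\theta)=2\sinh\tfrac{1}{2}\theta,\qquad\ch(\theta)=2\cosh\tfrac{1}{2}\theta .
\end{gather*}

The particle $a=1,\dots,N-1$ has charge $a$, antiparticle $\bar{a}=N-a$ and mass
$M_{a}=[a]/[1]$ in units of the lightest mass. At rapidity $\theta$ it is a bound
state of particles of type 1 with rapidities $\theta+i\eta j$, where
$j\in J_{a}=\{a-1,a-3,\dots,1-a\}$. We call these rapidities an $a$-string with
centre $\theta$. For any function $f$ put
\[
f_{ab}(\theta)=\prod_{j\in J_{a}}\prod_{k\in J_{b}}f(\theta+i\eta(j-k)).
\]
The S-matrix of K\"oberle and Swieca \cite{KS} is $S_{ab}$ with
$S(\theta)=\sh(\theta+2i\eta)/\sh(\theta-2i\eta)$.

Form factors for $N=3$ go back to Karowski \cite{K} and to Kirillov and Smirnov
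\cite{KiSm}, who found determinant formulae. Jimbo et al.\ \cite{JKOPS} treated
neutral states of the particles $1$ and $\bar{1}$ for general $N$. Babujian and
Karowski \cite{BK} proposed contour integrals for any number of particles of type
1, and proofs of the form factor equations followed in \cite{BFK}. Fateev,
Postnikov and Pugai \cite{FPP,FP} gave free field formulae and compared the first
terms of the two-point series numerically with conformal perturbation theory.
These works leave the convergence of the series open.

Away from free fermions little is known about convergence in any model. Kozlowski
\cite{Ko} proved it, by potential theory, for space-like two-point functions of the
sinh-Gordon model, which has one particle and no bound states. His bound on the
$\ell$-particle term has the form $\exp(-c\,\ell^{2}/\log^{3}\ell)$ and is not
uniform at short distances. He also reports an unpublished proof by Smirnov for one
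correlator of the non-unitary Lee-Yang model. For the present state of the problem
see \cite{KoS1,KoS2}. Here we prove convergence for all the $Z_{N}$-models, with all
bound states included, together with a power bound at short distances
(Theorem~\ref{tW}). To our knowledge these are the first such results for a unitary
model with bound states. They rest on a determinant formula (Theorems~\ref{tF} and
\ref{tI}) and on a pointwise estimate of it (Theorem~\ref{tB}).

Let $\cO_{\underline{a}}(\underline{\theta})$ be the matrix element of $\cO(0)$
between the vacuum and $\ell$ incoming particles of types $a_{i}$ and rapidities
$\theta_{1}>\dots>\theta_{\ell}$, continued analytically, and let
$\theta_{ij}=\theta_{i}-\theta_{j}$. For a field of spin $s$ and dual charge
$\tilde{q}$ we use the form factor equations \cite{KW,Sm} in the following form.

\begin{itemize}
\item[(o)] $\cO_{\underline{a}}$ is meromorphic. For $i<j$, $a=a_{i}$, $b=a_{j}$, its
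poles in $0\leq\im\theta_{ij}\leq\pi$ are at most simple and lie at
\[
\theta_{ij}=i\eta u,\qquad u=|a-b|+2,\ |a-b|+4,\ \dots,\ \min(a+b,2N-a-b).
\]
The last one is described by (iii) or (iv). The others belong to the double poles
of $S_{ab}$ \cite{CT,DM}.

\item[(i)] Exchange of neighbours gives
\[
\cO_{\dots ab\dots}(\dots,\theta,\theta',\dots)
=\cO_{\dots ba\dots}(\dots,\theta',\theta,\dots)\,S_{ab}(\theta-\theta').
\]

\item[(ii)] Cyclic permutation gives
\[
\cO_{a_{1}a_{2}\dots}(\theta_{1}+2\pi i,\theta_{2},\dots)
=\omega^{a_{1}\tilde{q}}\,\cO_{a_{2}\dots a_{1}}(\theta_{2},\dots,\theta_{1}).
\]

\item[(iii)] At the annihilation pole
\[
\Res_{\theta_{12}=i\pi}\cO_{a\bar{a}a_{3}\dots}
=2i\,\cO_{a_{3}\dots}\Big(1-\omega^{a\tilde{q}}\prod_{j\geq3}S_{\bar{a}a_{j}}(\theta_{2j})\Big).
\]

\item[(iv)] For $a+b<N$, at $\theta_{1}=\theta+i\eta b$, $\theta_{2}=\theta-i\eta a$, the
residues in $\theta_{12}$ are
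\[
\Res\cO_{ab\dots}=2ig_{ab}\,\cO_{a+b\dots}(\theta,\dots),\qquad
\Res\cO_{\bar{a}\bar{b}\dots}=2ig_{ab}\,\cO_{\overline{a+b}\dots}(\theta,\dots),
\]
where $g_{ab}>0$ is defined by $\Res S_{ab}=2ig_{ab}^{2}$.

\item[(v)] A common shift of all rapidities by $\theta$ multiplies
$\cO_{\underline{a}}$ by $e^{s\theta}$.
\end{itemize}
Since $\Res_{\theta=2i\eta}S=2i[2]$ and $S(2i\eta l)=[l+1]/[l-1]$, multiplication over
the two strings gives
\begin{equation}
g_{ab}=\frac{G_{a+b}}{G_{a}G_{b}},\qquad G_{a}=\sqrt{[a]!\,[a-1]!},\qquad
G_{a}G_{\bar{a}}=[N-1]!\,. \label{G}
\end{equation}

The transcendental part of the form factors is the function
\begin{equation}
\zeta(\theta)=\frac{\sh(\theta)\,H(\theta)}{\sh(\theta-2i\eta)},\qquad
H(\theta)=\exp\int_{0}^{\infty}\Big(\frac{\sinh2\eta k\,\cos k\theta}{k\sinh^{2}\pi k}
-\frac{2}{N\pi k^{2}}\Big)dk. \label{zeta}
\end{equation}
Here $H$ is even, analytic and nonzero for $|\im\theta|<2\pi-2\eta$. The formula
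\begin{equation}
\log\ch(\theta)=\int_{0}^{\infty}\Big(\frac{1}{\pi k^{2}}
-\frac{\cos k\theta}{k\sinh\pi k}\Big)dk\qquad(|\im\theta|<\pi) \label{logc}
\end{equation}
shows that $\zeta(\theta)\,\sh(\theta+2i\eta)\,\sh(\theta-2i\eta)$ is a multiple of the
minimal form factor $F^{Z}$ of \cite{BK}. It also gives
\[
\frac{H(\theta+i\pi)}{H(\theta-i\pi)}=\frac{\ch(\theta-2i\eta)}{\ch(\theta+2i\eta)},\qquad
H_{N1}(\theta)=\frac{1}{\ch(\theta+i\eta)\,\ch(\theta-i\eta)} .
\]
Hence $\zeta$ is meromorphic and satisfies (compare \cite{FPP})
\begin{equation}
\zeta(\theta)=S(\theta)\zeta(-\theta)=\zeta(2\pi i-\theta),\qquad
\zeta_{N1}(\theta)=\frac{-1}{\ch(\theta+i\eta)\,\ch(\theta-i\eta)}. \label{zeq}
\end{equation}
In $2\eta-2\pi<\im\theta<4\pi-2\eta$ its only zeros are $0,\,2\pi i$ and its only poles are
$2i\eta,\,2\pi i-2i\eta$. All four are simple.

The polynomial part depends on $n$ variables $x_{i}=e^{\vartheta_{i}}$, with
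elementary symmetric polynomials $e_{k}$. Put
$P_{\pm}(z)=\prod_{i}(1+e^{\pm i\eta}x_{i}z)$ and form the B\'ezoutian
\begin{equation}
B(z,z')=\frac{P_{+}(z)P_{-}(z')-P_{-}(z)P_{+}(z')}{2i\,(z-z')}
=\sum_{j,k=0}^{n-1}B_{jk}\,z^{j}z'^{\,k}. \label{B}
\end{equation}
Its coefficients are
\begin{equation}
B_{jk}=\sum_{l=0}^{\min(j,k)}[j+k+1-2l]\,e_{l}\,e_{j+k+1-l}. \label{Bjk}
\end{equation}
A field is labelled by integers $(q,\alpha,\beta)$. We call them admissible if either
\begin{itemize}
\item[(A)] $\max(0,q)\leq\alpha,\beta\leq N-1+\min(0,q)$, or
\item[(B)] $1\leq q\leq N-1$ and $(\alpha,\beta)$ is $(N,N-1)$ or $(q-1,q)$.
\end{itemize}
Set $\tilde{q}=N+q-\alpha-\beta-1$. For $n=Nm+q\geq0$ define
\begin{equation}
\Phi_{n}=e_{n}^{\tilde{q}/N-m}D_{n},\qquad
D_{n}=\det\big(B_{\alpha+Nj,\,\beta+Nk}\big)_{j,k=0}^{m-1}, \label{Phi}
\end{equation}
with $\log e_{n}=\sum\vartheta_{i}$, and $D_{n}=1$ if $m=0$. This minor contains every
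nonzero $B_{jk}$ with $j\equiv\alpha$ and $k\equiv\beta$ mod $N$. In case (A) this is
clear from the range of the indices. In case (B) one row is omitted, and it vanishes
because $B_{0k}=[k+1]e_{k+1}$ and $B_{n-1,k}=[n-k]e_{k}e_{n}$. Therefore
\begin{equation}
\begin{split}
\mathcal{B}(z,z')&:=\sum_{j,k=0}^{m-1}B_{\alpha+Nj,\,\beta+Nk}\,z^{\alpha+Nj}z'^{\,\beta+Nk}\\
&\phantom{:}=\frac{1}{N^{2}}\sum_{j,k=0}^{N-1}\omega^{-j\alpha-k\beta}B(\omega^{j}z,\omega^{k}z').
\end{split} \label{av}
\end{equation}

Given $\ell$ particles, let $\vartheta_{1},\dots,\vartheta_{n}$ be the members of their
strings, so that $n=\sum a_{i}$. The form factor is zero unless $n=Nm+q$, and then
\begin{equation}
\cO_{\underline{a}}(\underline{\theta})=(-1)^{qm+Nm(m-1)/2}\;\Phi_{n}(\underline{\vartheta})\,
\prod_{i=1}^{\ell}\mathcal{N}_{a_{i}}\prod_{i<j}\zeta_{a_{i}a_{j}}(\theta_{ij}). \label{ff}
\end{equation}
With $\zeta^{(l)}$ the leading Laurent coefficient of $\zeta$ at $2i\eta l$, the constants are
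\[
\mathcal{N}_{a}=\frac{2i\,\gamma^{a}\rho_{a}}{G_{a}},\qquad
\rho_{a}=\prod_{l=1}^{a-1}\big(\zeta^{(l)}\big)^{a-l},\qquad
\gamma^{N}=-\frac{[N-1]!}{\rho_{N}} .
\]
The equations (o) -- (v) will be reduced to one property of the minors.

\begin{lemma}\label{lR}
Let $n\geq N$ and $1\leq a\leq N-1$. Put $\vartheta_{j}=\theta_{0}+i\eta(N+1-2j)$ for
$j\leq N$, and then add $\epsilon$ to $\vartheta_{1},\dots,\vartheta_{a}$. Then
\begin{equation}
\Phi_{n}=\frac{i\epsilon}{2}\Big(U(\theta_{0})-\omega^{a\tilde{q}}\,U(\theta_{0}-2ia\eta)\Big)
\Phi_{n-N}(\vartheta_{N+1},\dots,\vartheta_{n})+O(\epsilon^{2}), \label{rec}
\end{equation}
where $U(\theta)=\prod_{l>N}\ch(\theta-\vartheta_{l}+i\eta)\,\ch(\theta-\vartheta_{l}-i\eta)$.
\end{lemma}

\begin{proof}
We drop terms of order $\epsilon^{2}$. A hat marks quantities formed from
$x_{N+1},\dots,x_{n}$, and $\hat{e}$ is the product of these variables. Put
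$y=e^{-\theta_{0}}$ and $y_{j}=\omega^{j}y$ for $0\leq j<N$.

At $\epsilon=0$ both ratios $P_{\pm}/\hat{P}_{\pm}$ equal $1-(z/y)^{N}$. At $z=y_{j}$ the
ratio $P_{+}/\hat{P}_{+}$ is $-N\epsilon$ for $0\leq j<a$, the ratio $P_{-}/\hat{P}_{-}$ is
$-N\epsilon$ for $0<j\leq a$, and they vanish for the other $j$. Thus
\[
B(y_{j},y_{k})=\delta_{jk}(\delta_{ja}-\delta_{j0})\,\frac{N^{2}\epsilon}{2iy_{j}}\,
\hat{P}_{+}(y_{j})\hat{P}_{-}(y_{j}).
\]
Since $\hat{P}_{+}(e^{-\theta})\hat{P}_{-}(e^{-\theta})=\hat{e}\,e^{-(n-N)\theta}U(\theta)$,
eq.~(\ref{av}) gives
\[
\mathcal{B}(y,y)=\frac{i\epsilon}{2}\,\hat{e}\,y^{n-N-1}
\Big(U(\theta_{0})-\omega^{a\tilde{q}}\,U(\theta_{0}-2ia\eta)\Big).
\]

Expand $z^{-\alpha}z'^{\,-\beta}\mathcal{B}(z,z')$, in each variable, in the basis consisting of
$1$ and $(1-z^{N}/y^{N})z^{Nj}$, $0\leq j\leq m-2$. The first entry of the coefficient
matrix is $y^{-\alpha-\beta}\mathcal{B}(y,y)$. At $\epsilon=0$ we have
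$\mathcal{B}=(1-z^{N}/y^{N})(1-z'^{\,N}/y^{N})\hat{\mathcal{B}}$. So the first row and
column are $O(\epsilon)$, and the remaining block tends to the matrix of
$\hat{\mathcal{B}}$. Including the determinant of the change of basis we get
\[
D_{n}=y^{-2N(m-1)-\alpha-\beta}\,\mathcal{B}(y,y)\,\hat{D}_{n-N}.
\]
Insert this and $e_{n}=y^{-N}\hat{e}$ in (\ref{Phi}). The total power of $y$ is
$N+q-\alpha-\beta-1-\tilde{q}=0$, and (\ref{rec}) follows.
\end{proof}

\paragraph{The form factor equations:}

We check them for all types of particles.

\begin{theorem}\label{tF}
For every admissible triple the functions (\ref{ff}) satisfy (o) -- (v) with spin
$s=q\tilde{q}/N$.
\end{theorem}

\begin{proof}
Equations (i) and (ii) follow from (\ref{zeq}), because $D_{n}$ is a symmetric
polynomial. It is homogeneous of degree $m(\alpha+\beta+1)+Nm(m-1)$, which gives (v).

For (iii) take $\theta_{1}=\theta_{0}+i\eta\bar{a}+\epsilon$ and
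$\theta_{2}=\theta_{0}-i\eta a$. This is the situation of Lemma~\ref{lR}. By (\ref{G}),
\[
\mathcal{N}_{a}\mathcal{N}_{\bar{a}}\,\zeta_{a\bar{a}}(i\pi+\epsilon)\sim
\mathcal{N}_{a}\mathcal{N}_{\bar{a}}\,\frac{\rho_{N}}{\rho_{a}\rho_{\bar{a}}\,\epsilon^{2}}
=\frac{4}{\epsilon^{2}}.
\]
By (\ref{zeq}) the factors $\zeta$ which link the pair to the other particles multiply
to $(-1)^{n-N}/U(\theta_{0})$. This sign is absorbed by the sign in (\ref{ff}). The
product $\prod_{j\geq3}S_{\bar{a}a_{j}}(\theta_{2j})$ telescopes to
$U(\theta_{0}-2ia\eta)/U(\theta_{0})$. So (\ref{rec}) gives (iii).

For (o) note that $\zeta_{ab}$ can be singular only at $i\eta u$ with $u\equiv a+b$ mod 2.
Let $n(d)$ count the pairs in $J_{a}\times J_{b}$ with $j-k=d$. This even function is
constant for $|d|\leq|a-b|$ and then drops by one at each step, until it vanishes at
$|d|=a+b$. For $0\leq u\leq N$ the order of the pole is
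\[
n(u-2)-n(u)+n(2N-u-2)-n(2N-u).
\]
Thus there is a pole only for $|a-b|+2\leq u\leq a+b$. It is simple for $u<2N-a-b$
and double otherwise. In the second case the $a$-string and $\bar{a}$ members of the
$b$-string form an $N$-string, so $\Phi_{n}$ vanishes by Lemma~\ref{lR}. If
$u>2N-a-b$, the $b$-string has a further member on each side of these $\bar{a}$. Then
both $U(\theta_{0})$ and $U(\theta_{0}-2ia\eta)$ vanish, $\Phi_{n}$ has a double zero, and
no pole remains.

In the first equation of (iv) the two strings join to an $(a+b)$-string, and
$\Res\zeta_{ab}=\rho_{a+b}/(\rho_{a}\rho_{b})$. The definition of $\mathcal{N}_{a}$ gives the
claim. The second equation concerns particles $a,b$ with $c=a+b-N>0$. Take the
residue of (i) at the fusion of $c$ and $\bar{a}$ to $b$. By the first equation,
\[
\cO_{ab\dots}(\theta_{1},\theta_{2},\dots)
=g_{c\bar{a}}\,\cO_{a\bar{a}c\dots}(\theta_{1},\theta_{2}-i\eta c,\theta_{2}+i\eta\bar{a},\dots).
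\]
At $\theta_{12}=i\eta(N-c)$ the right side has an annihilation pole. We may apply (iii),
since $\zeta_{ac}$ is regular at $i\eta(a-c)$ and $\zeta_{\bar{a}c}$ is regular at
$-i\eta b$. As $S_{\bar{a}c}(-i\eta b)=0$, the residue is
$2ig_{c\bar{a}}\,\cO_{c\dots}(\theta_{2}+i\eta\bar{a},\dots)$. Finally
$g_{c\bar{a}}=g_{\bar{a}\bar{b}}$ by (\ref{G}).
\end{proof}

\paragraph{Order, disorder and para-fermi fields:}

Let $0\leq Q<N$ and $0\leq\tilde{Q}\leq N$, not both zero. To the field
$\psi_{Q\tilde{Q}}$ of charge $Q$ and dual charge $\tilde{Q}$ we assign the admissible triple
\begin{equation}
(q,\alpha,\beta)=
\begin{cases}
(Q-N,\ 0,\ Q-\tilde{Q}-1) & \text{for }\tilde{Q}<Q,\\
(Q,\ N+Q-\tilde{Q},\ N-1) & \text{for }\tilde{Q}\geq Q.
\end{cases} \label{tr}
\end{equation}
Then $\tilde{q}\equiv\tilde{Q}$ mod $N$ and $s=Q\tilde{Q}/N-\min(Q,\tilde{Q})$. The order
parameters $\sigma_{Q}$ have $\tilde{Q}=0$ or $N$, and the disorder parameters
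$\mu_{\tilde{Q}}$ have $Q=0$. The para-fermi fields have $Q=\tilde{Q}$, with
$|s|=Q(N-Q)/N$ as in \cite{FZ}.

To compare with \cite{BK}, evaluate the contour integrals given there by residues.
Give $\vartheta_{i}$ the colour $k_{i}=k$ if an integration variable of the $k$-th set sits
at $\vartheta_{i}$, and the colour $N$ if none does. Up to normalization the result for
$n$ particles of type 1 is $T_{n}\prod_{i<j}\zeta(\vartheta_{ij})$, where
\begin{equation}
T_{n}=e_{n}^{\tilde{Q}/N}\sum_{\underline{k}}\ \prod_{k_{i}\leq\tilde{Q}}x_{i}^{-1}\ \,
\frac{\prod_{i\neq j,\ k_{i}\leq k_{j}}\sh(\vartheta_{ij}+2i\eta)}
{\prod_{k_{i}<k_{j}}\sh(\vartheta_{ij})}. \label{T}
\end{equation}
The sum is over colourings in which the colours of a fixed $Q$-element set $A$ occur
$(n-Q)/N+1$ times and the others $(n-Q)/N$ times. Put
$\tilde{A}=\{1,\dots,\tilde{Q}\}$.

\begin{theorem}\label{tI}
If one of the sets $A,\tilde{A}$ contains the other, then for each $n$ the sum $T_{n}$ is a
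nonzero constant times the minor $\Phi_{n}$ with the labels (\ref{tr}).
\end{theorem}

The choice $A=\{1,\dots,Q\}$ always satisfies the hypothesis. The choice printed in
\cite{BK} does so for $\tilde{Q}<Q$ and for $Q=0$, hence for all order and disorder
parameters.\footnote{For $Q\geq1$ that choice is $A=\{1,\dots,Q-1,N\}$. If
$Q\leq\tilde{Q}<N$ it gives a field whose spin differs by one from that of (\ref{tr}). We
make no claim about that field.}

\begin{proof}
By symmetry the simple poles at $x_{i}=x_{j}$ cancel. So $T_{n}$, like $\Phi_{n}$, is
$e_{n}^{\tilde{Q}/N}$ times a symmetric Laurent polynomial. We use induction on $n$.

For $n=Q$ both are nonzero multiples of
$e_{Q}^{\tilde{Q}/N}e_{k}(x_{1}^{-1},\dots,x_{Q}^{-1})$ with $k=\min(Q,\tilde{Q})$. For
$\Phi_{Q}$ this is read off from (\ref{Phi}). For $T_{Q}$ it is the identity
\cite[Ch.~III, (2.8)]{Ma}
\[
\sum_{\text{permutations}}y_{1}\cdots y_{k}\prod_{i<j}\frac{y_{i}-\omega y_{j}}{y_{i}-y_{j}}
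=e_{k}(y_{1},\dots,y_{Q})\prod_{j=1}^{k}\frac{1-\omega^{j}}{1-\omega}\prod_{j=1}^{Q-k}\frac{1-\omega^{j}}{1-\omega}
\]
with $y_{i}=x_{i}^{-1}$. Now let $n\geq N+Q$.

\emph{Recursion.} In the situation of Lemma~\ref{lR} a term of (\ref{T}) has a factor
vanishing at $\epsilon=0$ for each $j$ mod $N$ with $k_{j+1}\leq k_{j}$. Only two
colourings of the $N$-string therefore contribute at first order, namely $k_{j}=j$ and
$k_{a+j}=j$. In the first, the factors which link the string to another variable
$\vartheta_{l}$ telescope to
\[
-\sh(\theta_{0}-\vartheta_{l}+i\pi+i\eta)\,\sh(\theta_{0}-\vartheta_{l}-i\pi-i\eta)
=-\ch(\theta_{0}-\vartheta_{l}+i\eta)\,\ch(\theta_{0}-\vartheta_{l}-i\eta),
\]
whatever the colour of $\vartheta_{l}$. This colouring contributes
$c\,\epsilon\,U(\theta_{0})T_{n-N}$ with a constant $c\neq0$. The second arises from the first by
$\theta_{0}\to\theta_{0}-2ia\eta$ and $\epsilon\to-\epsilon$ in the summand, the prefactor
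$e_{n}^{\tilde{Q}/N}$ being kept. It contributes
$-c\,\epsilon\,\omega^{a\tilde{Q}}U(\theta_{0}-2ia\eta)T_{n-N}$. By induction and (\ref{rec}) there is
a constant $c'\neq0$ such that $\delta=T_{n}-c'\Phi_{n}$ is $O(\epsilon^{2})$.

\emph{Growth.} Let $a<N$ of the variables form a string with centre
$\theta\to\pm\infty$. We claim that both functions are $O(e^{d_{\pm}|\theta|})$ with
\[
d_{+}=a(n-a)/N,\qquad d_{-}=d_{+}+Q(1-a/N).
\]
For $0\leq k\leq N$ put $\Omega(k)=\min(a,k)-ak/N$. Then $\Omega(0)=\Omega(N)=0$,
$\Omega(k)\leq\Omega(a)$ and $\Omega(Q)\leq Q(1-a/N)$. By (\ref{Bjk}) and the concavity of
$\min(a,\cdot)$, the powers of $e^{\theta}$ in $B_{jk}$ lie between
\[
2a-\min(a,n-j)-\min(a,n-k-1)\qquad\text{and}\qquad\min(a,j)+\min(a,k+1).
\]
Sum over rows and columns and use (\ref{tr}). The growth exponents of $\Phi_{n}$ at
$+\infty$ and $-\infty$ exceed $d_{+}$ by at most
\[
\Omega(\alpha)+\Omega(\beta+1)-\Omega(a)\leq0\qquad\text{and}\qquad
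\Omega(Q)+\Omega(\tilde{Q})-\Omega(a)\leq\Omega(Q).
\]
In a nonzero term of $T_{n}$ the string carries a set $I$ of $a$ distinct colours. Put
$\Omega_{I}(X)=|I\cap X|-a|X|/N$. The exponents of this term exceed $d_{+}$ by
$\Omega_{I}(A)\mp\Omega_{I}(\tilde{A})-\Omega(a)$. The function $\Omega_{I}$ is additive, with
$|\Omega_{I}(X)|\leq\Omega(a)$ and $\Omega_{I}(A)\leq\Omega(Q)$. As $A$ and $\tilde{A}$ are nested,
the claim follows.

\emph{Counting zeros.} We restrict to strings of maximal length, a device familiar
from \cite{FS}. Suppose $\delta\neq0$. Let $a$ be the largest length of a string on which
$\delta$ does not vanish identically, so that $1\leq a<N$. For generic values of the other
variables, $\delta$ is a power of $e^{\theta}$ times a polynomial in $e^{\theta}$ of degree at
most $d_{+}+d_{-}$. It vanishes whenever one of the other $n-a$ variables prolongs the
string at either end. For $a=N-1$ the two ends give the same point, but this zero is
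double because $\delta=O(\epsilon^{2})$. Hence $2(n-a)\leq d_{+}+d_{-}$, that is
$2(n-a)\leq Q$. This contradicts $n-a>Q$.
\end{proof}

\subparagraph{Examples:}

For $m=1$ the minor is a single coefficient (\ref{Bjk}):
\begin{align*}
\sigma_{Q}:\qquad&\Phi_{N+Q}=e_{N+Q}^{-1}\sum_{l=0}^{Q}[2l-Q]\,e_{l}\,e_{N+Q-l},\\
\mu_{\tilde{Q}}:\qquad&\Phi_{N}=[\tilde{Q}]\,e_{N-\tilde{Q}}\,e_{N}^{\tilde{Q}/N-1}.
\end{align*}
For $N=3$ the fields $\sigma_{1},\mu_{1},\mu_{2}$ give multiples of $e_{1}e_{3}/e_{4}-1$,
$e_{2}e_{3}^{-2/3}$ and $e_{1}e_{3}^{-1/3}$. The triple $(1,0,1)$, a para-fermi field of
the opposite spin, gives $e_{2}e_{4}^{-1/3}$. These are the three- and four-particle
expressions listed in \cite{BK}. The triple $(0,1,N-2)$ has the quantum numbers of the
energy density, and $\Phi_{N}=[2]\,e_{1}e_{N-1}/e_{N}$.

\paragraph{A bound for all particle numbers:}

From now on the rapidities are real, and $C$ denotes positive constants which depend
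only on $N$. Put
\[
w_{ab}(\theta)=\left|\frac{\sh(\theta+i\eta(a-b))}{\sh(\theta+i\eta(a+b))}\right|<1,\qquad
\bar{\theta}=\frac{1}{n}\sum_{i}a_{i}\theta_{i},\qquad
\Theta=\max_{i}\theta_{i}-\min_{i}\theta_{i}.
\]

\begin{theorem}\label{tB}
For every admissible triple, all $\ell\geq1$ and all types of particles,
\begin{equation}
|\cO_{\underline{a}}(\underline{\theta})|\leq C^{\ell}\,e^{s\bar{\theta}+N\Theta/4}
\prod_{i<j}w_{a_{i}a_{j}}(\theta_{ij}). \label{bd}
\end{equation}
\end{theorem}

For $N=2$ the product would be $\prod|\tanh\frac{1}{2}\theta_{ij}|$, which is the exact
dependence of the Ising form factors on the rapidities \cite{BKW}.

\begin{proof}
We bound the minor by the inverse of a Gram determinant, and then bound that
determinant from below.

\emph{Step 1: an operator of bounded norm.} For $z>0$ put $p(z)=|P_{+}(z)|>0$. Then
\begin{equation}
|P_{\pm}(\omega^{j}z)|\leq p(z)\qquad\text{for all }j. \label{dom}
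\end{equation}
Indeed, a particle $(a,\theta)$ contributes $a$ factors $|1+ze^{\theta}e^{i\varphi}|$ to the left
side. The angles $\varphi$ are distinct points of $\eta(a+2\mathbb{Z})$ mod $2\pi$. In $p(z)$ they are
$\eta(2-a),\eta(4-a),\dots,\eta a$, which are $a$ such points closest to zero. Each factor
decreases with $|\varphi|\in[0,\pi]$, so (\ref{dom}) holds.

On $L^{2}(\mathbb{R}_{+})$ the kernel $1/(z-e^{i\varphi}z')$ has norm at most $2\pi$. For
$0<\varphi<2\pi$ its Mellin symbol has modulus $\pi e^{k(\varphi-\pi)}/\cosh\pi k$, and for
$\varphi=0$ the principal value has norm $\pi$. By (\ref{B}), (\ref{av}) and (\ref{dom}), the
kernel $\mathcal{B}(z,z')/(p(z)p(z'))$ is an average of kernels
\[
\frac{f_{1}(z)f_{2}(z')-f_{3}(z)f_{4}(z')}{2\,(z-e^{i\varphi}z')},\qquad|f_{i}|\leq1 .
\]
So it also has norm at most $2\pi$. Let $\Delta_{\alpha}$ be the Gram determinant of the functions
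$z^{\alpha+Nj}/p(z)$, $0\leq j<m$. They are square integrable because $\alpha+Nj<n$.
Orthonormalizing them, and likewise those with $\beta$, we obtain
\begin{equation}
|D_{n}|\,\sqrt{\Delta_{\alpha}\Delta_{\beta}}\leq(2\pi)^{m}. \label{gram}
\end{equation}

\emph{Step 2: the weight as a potential.} Define
\[
L(t)=\log|\sh(Nt)|,\qquad
\nu_{a}(t)=\frac{1}{2\pi}\,\frac{\sin a\eta}{\cosh t+\cos a\eta},\qquad
\nu(t)=\sum_{i}\nu_{a_{i}}(t-\theta_{i}).
\]
The positive function $\nu_{a}$ has Fourier transform $\sinh a\eta k/\sinh\pi k$ and integral
$a/N$. The boundary value of (\ref{logc}) gives
\[
L(t)=\int_{0}^{\infty}\Big(\frac{N}{\pi k^{2}}-\frac{\coth\eta k}{k}\cos kt\Big)dk .
\]
Use $\sum_{j\in J_{a}}e^{j\eta k}=\sinh a\eta k/\sinh\eta k$ and compare with (\ref{logc}) and
(\ref{zeta}). This yields two exact identities for convolutions,
\begin{equation}
(L*\nu_{a})(t)=\sum_{j\in J_{a}}\log|\ch(t+i\eta(j+1))|,\qquad
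2\,L*\nu_{a}*\nu_{b}=-\log H_{ab}. \label{pot}
\end{equation}
The first says that $p(e^{-t})^{2}=e_{n}\exp(-nt+2(L*\nu)(t))$. Heine's formula for a Gram
determinant then gives, with $b_{\alpha}=2\alpha+1-N-q$,
\begin{equation}
e_{n}^{m}\Delta_{\alpha}=\int\limits_{t_{1}<\dots<t_{m}}
\exp\Big(2\sum_{j<k}L(t_{j}-t_{k})-\sum_{j}\big(2(L*\nu)(t_{j})+b_{\alpha}t_{j}\big)\Big)d^{m}t .
\label{heine}
\end{equation}

\emph{Step 3: a lower bound.} Write $\langle f,h\rangle=\int f\,(L*h)$. The density
$\lambda=(Nm/n)\,\nu$ has integral $m$ and first moment $m\bar{\theta}$. Cut the real line into
consecutive intervals $I_{1},\dots,I_{m}$ of $\lambda$-mass one, and let $\lambda_{j}$ be the
restriction of $\lambda$ to $I_{j}$. Apply Jensen's inequality to (\ref{heine}) with the
probability density $\prod_{j}\lambda_{j}(t_{j})$. The result, which is trivially true for $m=0$, is
\begin{gather}
\log(e_{n}^{m}\Delta_{\alpha})\geq-\langle\nu,\nu\rangle-b_{\alpha}m\bar{\theta}-R, \label{jen}\\
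R=-\langle\lambda-\nu,\lambda-\nu\rangle
+\sum_{j}\Big(\langle\lambda_{j},\lambda_{j}\rangle+\int\lambda_{j}\log\lambda_{j}\Big).\nonumber
\end{gather}
We show that $R\leq C\ell+N\Theta/4$. Note that $m\leq\ell\leq n$ and $\lambda\leq N\nu$.

The function $\lambda-\nu=-(q/n)\nu$ has one sign, and its supremum norm and integral are
bounded by $C$. The negative part of $L$ is integrable. So the first term of $R$ is at
most $C$.

Let $h_{j}=\min(1,|I_{j}|)$. From $|\nu_{a}'|\leq C\nu_{a}$ we get $|\lambda'|\leq C\lambda$. Every point
of $I_{j}$ lies in a subinterval of length $h_{j}$, whose mass is at most one. Hence
$\lambda_{j}\leq C/h_{j}$. On the other hand, for $t,t'\in I_{j}$,
\[
L(t-t')=\tfrac{N}{2}|t-t'|+\log\big(1-e^{-N|t-t'|}\big)\leq\tfrac{N}{2}|t-t'|+\log(Nh_{j}).
\]
The two terms $\log h_{j}$ cancel, and
\[
\langle\lambda_{j},\lambda_{j}\rangle+\int\lambda_{j}\log\lambda_{j}
\leq C+\frac{N}{2}\iint|t-t'|\,\lambda_{j}(t)\lambda_{j}(t')\,dt\,dt' .
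\]
Project $t$ and $t'$ onto $X=[\min\theta_{i},\max\theta_{i}]$. Two independent, identically distributed
points of an interval have mean distance at most half its length. The double
integrals therefore add up to at most
\[
\tfrac{1}{2}\sum_{j}|I_{j}\cap X|+2\int\operatorname{dist}(t,X)\,\lambda(t)\,dt\leq\tfrac{1}{2}\Theta+C\ell .
\]
This proves the bound on $R$.

\emph{Step 4: cancellation.} We have $b_{\alpha}+b_{\beta}=-2\tilde{q}$ and $e_{n}=e^{n\bar{\theta}}$. So
(\ref{gram}) and (\ref{jen}) give
\[
|\Phi_{n}|\leq C^{\ell}\exp\big(s\bar{\theta}+N\Theta/4+\langle\nu,\nu\rangle\big).
\]
By the second identity in (\ref{pot}),
$e^{\langle\nu,\nu\rangle}\leq C^{\ell}\prod_{i<j}H_{a_{i}a_{j}}(\theta_{ij})^{-1}$. Finally
\[
\zeta_{ab}(\theta)=H_{ab}(\theta)\prod_{k\in J_{b}}
\frac{\sh(\theta+i\eta(a-1-k))}{\sh(\theta-i\eta(a+1+k))},
\]
and for real $\theta$ the modulus of the last product telescopes to $w_{ab}(\theta)$. All factors
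$H$ in (\ref{ff}) cancel, and (\ref{bd}) remains.
\end{proof}

\paragraph{The two-point functions:}

At Euclidean time separation $r>0$ the correlator of $\cO$ and $\cO^{\dagger}$ is the series
$W(r)=\sum_{\ell\geq0}W_{\ell}(r)$, where
\[
W_{\ell}(r)=\frac{1}{\ell!}\sum_{a_{1},\dots,a_{\ell}}\int\frac{d^{\ell}\theta}{(4\pi)^{\ell}}\,
|\cO_{\underline{a}}(\underline{\theta})|^{2}\,e^{-rE},\qquad E=\sum_{i}M_{a_{i}}\cosh\theta_{i}.
\]

\begin{theorem}\label{tW}
Let $\cO$ belong to an admissible triple. In particular it may be any order parameter,
disorder parameter or para-fermi field.
\begin{itemize}
\item[(a)] The series $W(r)$ converges for every $r>0$, and $W(r)\leq Cr^{-C}$ for $r\leq1$.
\item[(b)] The form factor series of $\langle0|\cO(x)\cO^{\dagger}(0)|0\rangle$ converges in the
tempered distributions on all of Minkowski space.
\item[(c)] For fixed $r>0$ and $\ell\to\infty$,
\[
W_{\ell}(r)\leq\exp\left(-\frac{\pi^{2}\,\ell^{2}}{2N\log\ell}
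\Big(1+O\Big(\frac{1}{\log\ell}\Big)\Big)\right).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Since $e^{|\theta_{i}|}\leq2E$, Theorem~\ref{tB} gives
$|\cO_{\underline{a}}|^{2}\leq C^{\ell}E^{\kappa}\prod w^{2}$ with $\kappa=N+2|s|$. Split $e^{-rE}$ into three
equal factors. One absorbs $E^{\kappa}$, and one is integrated over the rapidities. For
$\ell\geq1$ this leaves
\begin{equation}
W_{\ell}(r)\leq r^{-\kappa}\,\frac{\big(CK_{0}(r/3)\big)^{\ell}}{\ell!}\,
\sup\Big(e^{-rE/3}\prod_{i<j}w_{a_{i}a_{j}}(\theta_{ij})^{2}\Big), \label{Wl}
\end{equation}
where $K_{0}$ is the modified Bessel function. The supremum is at most one, so
$W(r)\leq1+r^{-\kappa}\exp(CK_{0}(r/3))$. As $K_{0}(r/3)\leq C+\log(1/r)$ for $r\leq1$, this
proves (a).

The $\ell$-th term of the Wightman function is the Fourier transform of a positive
measure on the forward cone. The sum of these measures gives the region $E\leq E_{0}$
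a mass of at most $e\,W(1/E_{0})$. By (a) this grows at most like a power of $E_{0}$.
Dominated convergence now gives (b).

For (c) we estimate the supremum in (\ref{Wl}). Put $\xi_{i}=\theta_{i}+i\eta a_{i}$. Then
\[
\prod_{i<j}w_{a_{i}a_{j}}(\theta_{ij})^{2}=\exp\Big(-\sum_{i\neq j}V(\xi_{i},\xi_{j})\Big),\qquad
V(\xi,\xi')=\log\left|\frac{\sh(\xi-\overline{\xi'})}{\sh(\xi-\xi')}\right|,
\]
and $V$ is the Dirichlet Green function of the strip $0<\im\xi<\pi$, with
$-\nabla^{2}V=2\pi\delta$. Let $\ell\geq2$, and let $\tau$ be the sum of the uniform probability measures on
the circles of radius $\eta/\ell$ around the $\xi_{i}$. The function $V$ is superharmonic in each
variable, and each circle has self-energy at most $\log(2\ell/\eta)$. Hence
\[
\sum_{i\neq j}V(\xi_{i},\xi_{j})\geq\iint V\,d\tau\,d\tau-\ell\log(2\ell/\eta).
\]
Let $\chi$ be a Lipschitz function of bounded support which vanishes on the boundary of
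the strip. Green's formula and the Schwarz inequality give
\[
\iint V\,d\tau\,d\tau\geq2\pi\Big(\int\chi\,d\tau\Big)^{2}\Big/\int|\nabla\chi|^{2}.
\]
Choose $\chi(\theta+iy)=\chi_{1}(\theta)\min(1,y/\eta,(\pi-y)/\eta)$. Here $\chi_{1}=1$ for
$|\theta|\leq\log\ell$, and $\chi_{1}$ falls linearly to zero over a unit interval on each side. Then
$\int|\nabla\chi|^{2}\leq(4/\eta)\log\ell+C$. If $\ell'$ particles have $|\theta_{i}|>\log\ell$, then
$\int\chi\,d\tau\geq\max(0,\ell-\ell'-C)$ and $E\geq\ell\ell'/2$. Therefore
\[
\frac{rE}{3}+\sum_{i\neq j}V(\xi_{i},\xi_{j})\geq
\frac{\pi^{2}\big(\ell^{2}-2\ell(\ell'+C)\big)}{2N(\log\ell+C)}+\frac{r\ell\ell'}{6}-\ell\log\frac{2\ell}{\eta}.
\]
For large $\ell$ the coefficient of $\ell'$ on the right is positive, so we may put $\ell'=0$.
Inserting the result in (\ref{Wl}) proves (c).
\end{proof}

By the Schwarz inequality the same statements hold for the mixed correlator of any two
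of these fields.

We have not shown that the power in (a) is the one predicted by the conformal theory.
As usual in the bootstrap program, the fields are identified by their quantum numbers
and not by a limit of the lattice model. Correlators of three or more fields need
estimates at crossed rapidities, where (\ref{dom}) fails. They are not covered here,
and neither are the affine Toda form factors of \cite{BK}.

\end{document}
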